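\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\widetilde{\mathit{Kh}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\wh}{\widehat}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\be}{\mathbf{e}}

\title{A classification of the thin slopes of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Dehn surgeries on a torus knot are double branched covers of Khovanov thin links, answering a question of Baker, Kegel, and McCoy.
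\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Soon after Khovanov \cite{Kh00} categorified the Jones polynomial, Lee \cite{Lee} showed that the homology of a non-split alternating link lies on two adjacent diagonals. A link whose Khovanov homology over $\F=\mathbb{Z}/2$ has this property is called \textit{thin}. Manolescu and Ozsv\'ath \cite{MO} proved that all quasi-alternating links are thin, and Ozsv\'ath and Szab\'o \cite{OS} proved that the double branched cover of a thin link is an L-space. Neither statement has a converse. Greene \cite{Greene} showed that the thin knot $11n50$ is not quasi-alternating, and the Poincar\'e sphere is an L-space whose branch set $T_{5,3}$ is not thin.

Baker, Kegel, and McCoy \cite{BKM} compared these conditions among the surgeries on a fixed knot $K$. They call a slope $p/q\in\mathbb{Q}$ \textit{thin} (respectively \textit{quasi-alternating}) if the surgered manifold $K(p/q)$ is the double branched cover of a nontrivial thin (respectively quasi-alternating) link. Let $T_{a,b}$ be the positive torus knot, where $a>b\geq 2$ are coprime. Its L-space slopes are those with $p/q\geq ab-a-b$. Building on Issa's classification of quasi-alternating Montesinos links \cite{Issa}, Baker, Kegel, and McCoy proved that its quasi-alternating slopes are those with
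\begin{equation}
\label{eq:qa}
\frac{p}{q}>ab-\max\left\{\frac{a}{m},\frac{b}{n}\right\},
\end{equation}
where $bm+an=ab+1$, $1\leq m<a$, and $1\leq n<b$. They observed that the slope $25/2$ on $T_{5,3}$ is thin although it fails Inequality \eqref{eq:qa}, and they left the classification of the thin slopes of torus knots as an open question.

Our main theorem answers this question. Cut an $a\times b$ rectangle into squares by repeatedly removing the largest possible square from one end, as in the Euclidean algorithm. Let $\omega(a,b)$ be the number of these squares whose side length is odd, and set
\[N(a,b)=ab-\omega(a,b).\]
For instance, a $7\times 3$ rectangle is cut into squares with sides $3,3,1,1,1$, and so $N(7,3)=16$.

\begin{theorem}
\label{thm:main}
A slope $p/q$ is thin for the torus knot $T_{a,b}$ if and only if
\[\frac{p}{q}>N(a,b).\]
\end{theorem}

Negative torus knots are covered by taking mirror images. The strong inversion of $T_{a,b}$ exhibits $T_{a,b}(p/q)$ as the double branched cover of a link $L_{p/q}$. We deduce Theorem \ref{thm:main} from a formula for the dimension of the reduced Khovanov homology of this link over $\F$.

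\begin{theorem}
\label{thm:rank}
Let $N=N(a,b)$, and let $p/q$ be in lowest terms with $q>0$. Then
\[\dim\Kh(L_{p/q})=\begin{cases} Nq+|p-Nq| & \text{if } p/q\neq N,\\ N+2 & \text{if } p/q=N.\end{cases}\]
\end{theorem}

The shape of this formula is to be expected from the work of Watson \cite{Watson} and of Kotelskiy, Watson, and Zibrowius \cite{KWZ22,KWZ24} on quotients of strongly invertible knots, where the homology of the branch sets changes behavior at one integer slope. The new content is the location of that slope. When $a=b+1$ and $q=1$, the branch sets are three-strand pretzel links, whose homology was computed by Manion \cite{Manion14,Manion18}.

Section \ref{sec:background} collects the facts we need about Khovanov homology, Montesinos links, and surgeries on torus knots. In Section \ref{sec:linear}, we express the homology of a Montesinos link through linear equations and study the effect of adding a full twist to every tangle. We prove Theorems \ref{thm:main} and \ref{thm:rank} in Section \ref{sec:proof}. In Section \ref{sec:cor}, we compare thin and quasi-alternating slopes and give a thinness test for all Montesinos links.

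\section{Background}
\label{sec:background}

In this section, we fix notation and state the results that we quote. All vector spaces are over $\F$, and all fractions are in lowest terms with nonnegative denominator.

\subsection{Khovanov homology}
Over $\F$, the Khovanov homology of a link $L$ consists of two shifted copies of the reduced homology $\Kh(L)$ \cite{Shu}. Thus $L$ is thin if and only if $\Kh(L)$ lies on one diagonal. The alternating sum of the dimensions of the diagonals of $\Kh(L)$ is $\pm\det L$. Hence $\dim\Kh(L)\geq\det L$, with equality when $L$ is thin. The dimension of $\Kh(L)$ is unchanged by mirroring. If $L_0$ and $L_1$ are the resolutions of $L$ at a crossing, then the skein exact sequence gives
\begin{equation}
\label{eq:skein}
\dim\Kh(L)\leq\dim\Kh(L_0)+\dim\Kh(L_1).
\end{equation}

\subsection{Montesinos links}
Write $[r]$ for the rational tangle with fraction $r\in\mathbb{Q}\cup\{\infty\}$. The tangle $[0]$ consists of two horizontal arcs, and $[\infty]$ consists of two vertical arcs. Placing the crossing $[1]$ to the right of $[r]$ gives $[r+1]$, and placing it below $[r]$ gives $[r/(1+r)]$.

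For rational numbers $r_i=\beta_i/\alpha_i$, the \textit{Montesinos link} $M(r_1,\dots,r_n)$ is the numerator closure of the horizontal sum $[r_1]+\dots+[r_n]$. It is unchanged when integers with sum zero are added to the $r_i$. Its determinant is the absolute value of
\[d(r_1,\dots,r_n)=\alpha_1\cdots\alpha_n\,(r_1+\dots+r_n).\]
If at most two of the $r_i$ are not integers, then it is a two-bridge link. In this case $\dim\Kh=|d|$ when $d\neq0$, and $\dim\Kh=2$ when $d=0$.

A Montesinos link has a diagram whose Turaev surface has genus at most one, so its reduced homology lies on at most two adjacent diagonals \cite{CKS}. Consequently
\begin{equation}
\label{eq:thin}
\text{a Montesinos link $L$ is thin if and only if $\dim\Kh(L)=\det L$.}
\end{equation}
The quantity that we compute is
\[\nu(r_1,\dots,r_n)=\tfrac12\left(\dim\Kh(M(r_1,\dots,r_n))-d(r_1,\dots,r_n)\right).\]
Note that $d$ appears here with its sign.

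Two fractions $\beta/\alpha$ and $\beta'/\alpha'$ are \textit{neighbors} if $|\alpha\beta'-\alpha'\beta|=1$, and their \textit{mediant} is $(\beta+\beta')/(\alpha+\alpha')$. Every pair of neighbors in $[0,\infty]$ is obtained from $\{0/1,1/0\}$ by repeatedly replacing one member with the mediant.

\begin{lemma}
\label{lem:vanish}
Let $r$, $x$, and $\rho$ be rational numbers with $r\geq0$ and $x>\rho$. Then $\nu(r,x,-\rho)=0$.
\end{lemma}
\begin{proof}
Let $c$ be the product of the denominators of $x$ and $\rho$. For $r=u/v\in[0,\infty]$, the closure of $[r]+[x]+[-\rho]$ has determinant $uc+vc(x-\rho)$. This number is positive, and it is additive under taking mediants. For $r=0$ and $r=\infty$, the closure is a non-split alternating link, and so $\dim\Kh=\det$. The tangle of a mediant has a crossing whose resolutions are the tangles of the two neighbors. Inequality \eqref{eq:skein} and induction give $\dim\Kh=\det$ for all $r\geq0$.
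\end{proof}

\subsection{Surgeries on torus knots}
The double branched cover of $M(r_1,\dots,r_n)$ is the Seifert fibered space over $S^2$ with Seifert invariants $r_1,\dots,r_n$ \cite{Mon}. Choose neighbors $r<\rho$ whose denominators are $a$ and $b$ in some order. By Moser's description of torus knot surgeries \cite{Moser}, the manifold $T_{a,b}(p/q)$ is, up to orientation, the double branched cover of
\begin{equation}
\label{eq:branch}
L_{p/q}=M\left(r,\ \frac{q}{abq-p},\ -\rho\right).
\end{equation}
When $p/q=ab$, the middle tangle is $[\infty]$, and $L_{p/q}$ is a connected sum of two-bridge links with determinants $a$ and $b$. In every case $\det L_{p/q}=|p|$.

A surgery may also be the double branched cover of some other link. The following results control this possibility. A \textit{Seifert link} is a link whose exterior is Seifert fibered. Part (1) comes from the orbifold theorem and Dunbar's classification of geometric orbifolds \cite{Dunbar}; see also \cite{Motegi}. Part (2) is due to Boyer, Gordon, and Hu \cite{BGH}.

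\begin{theorem}[Dunbar; Boyer, Gordon, Hu]
\label{thm:seifert}
Let $L$ be a link whose double branched cover $Y$ is Seifert fibered over $S^2$ with exactly three exceptional fibers.
\begin{enumerate}
\item The link $L$ is a Montesinos link or a Seifert link.
\item If $L$ is a Seifert link and $Y$ is an L-space, then up to orientation and mirror image $L$ is an ADE link, that is, a $(2,k)$ torus link or one of the pretzel links $P(-2,2,k)$, $P(-2,3,3)$, $P(-2,3,4)$, and $P(-2,3,5)$. In particular, $L$ is a Montesinos link.
\end{enumerate}
\end{theorem}

\subsection{Complexes of tangles}
\label{sub:complexes}
Bar-Natan \cite{BN05} assigns to a tangle diagram a complex of crossingless diagrams and dotted cobordisms, well defined up to homotopy equivalence and compatible with gluing. We work over $\F$, with two dots on one component equal to zero. We ignore the quantum grading and suppress shifts in the homological grading. Complexes are simplified by delooping and Gaussian elimination \cite{BN07}.

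Let $D_0$ and $D_\infty$ be the crossingless diagrams of $[0]$ and $[\infty]$, and let $s\colon D_\infty\to D_0$ and $s'\colon D_0\to D_\infty$ be the saddles. Let $x_t$ and $x_b$ denote dots on the top and bottom arcs of $D_0$, and let $x_l$ and $x_r$ denote dots on the left and right arcs of $D_\infty$. Put $\xi=x_t+x_b$ and $\eta=x_l+x_r$. Then
\begin{equation}
\label{eq:relations}
ss'=\xi,\qquad s's=\eta,\qquad \xi^2=\eta^2=0,\qquad \xi s=s\eta=0,\qquad s'\xi=\eta s'=0.
\end{equation}

The complex of morphisms from the complex of a tangle $T$ to the complex of $[\rho]$ is the Khovanov complex of the link obtained by gluing the mirror image of $T$ to $[\rho]$ \cite{Kh02,BN05}. This link is the mirror image of the numerator closure of $T+[-\rho]$. The reduced complex is obtained by setting a dot at the upper left endpoint equal to zero. After this reduction, the morphisms among $D_0$ and $D_\infty$ have the basis $1_{D_0}$, $1_{D_\infty}$, $s'$, $\xi$, $\eta$, $s$.

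\section{Adding full twists to a Montesinos link}
\label{sec:linear}

In this section, we prove that $\nu$ is unchanged when a full twist is added to every tangle of a Montesinos link with one negative tangle. We first put the complexes of rational tangles and their sums in a convenient form. Minimal complexes of rational tangles are known from \cite{Thompson,KWZ19}, but we derive what we need directly.

A \textit{system} $X=(U,V,A,B,C)$ consists of finite-dimensional graded vector spaces $U$ and $V$ and maps
\[A\colon U\to U,\qquad B\colon U\to V,\qquad C\colon V\to V\]
of degree one. By the relations \eqref{eq:relations}, the map $A\eta+Bs+C\xi$ is a differential on $(U\otimes D_\infty)\oplus(V\otimes D_0)$. We say that $X$ \textit{represents} a tangle if this complex is homotopy equivalent to the complex of the tangle. For example, $[\infty]$ is represented by the system with $U=\F$ and $V=0$.

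A system is \textit{filtered} if it arises in the following way from a finite filtration $V=V^0\supseteq V^1\supseteq V^2\supseteq\cdots$ by graded subspaces. The space $U$ is the external direct sum $\bigoplus_{k\geq1}V^k$. On the summand $V^1$, the map $A$ is zero and $B$ is the inclusion into $V$. On the summand $V^k$ with $k\geq2$, the map $A$ is the inclusion into the summand $V^{k-1}$ and $B$ is zero. There is no condition on $C$. Every filtered system satisfies
\begin{equation}
\label{eq:injective}
\ker A\cap\ker B=0.
\end{equation}

\begin{lemma}
\label{lem:twist}
Suppose that $X=(U,V,A,B,C)$ represents the tangle $T$.
\begin{enumerate}
\item The tangle $T+[1]$ is represented by $(U\oplus V,V,A_+,B_+,C)$, where $A_+(u,v)=(Au,Bu)$ and $B_+(u,v)=v$. This system is filtered if $X$ is.
\item The tangle obtained by placing $[1]$ below $T$ is represented by the filtered system with filtration $U\oplus V\supseteq U\supseteq 0$ and endomorphism $(u,v)\mapsto(Au,Bu+Cv)$.
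\end{enumerate}
\end{lemma}
\begin{proof}
We choose conventions so that the complex of $[1]$ is $s\colon D_\infty\to D_0$. The opposite choice mirrors every link.

(1) The glued complex has the terms $U\otimes(D_\infty\sqcup\bigcirc)$, $U\otimes D_\infty$, $V\otimes D_\infty$, and $V\otimes D_0$. Delooping splits the first term into two copies $U_1$ and $U_x$ of $U\otimes D_\infty$, according to the label on the circle. The components of the differential leaving these two terms are as follows.
\[\begin{array}{c|cccc}
 & \text{to } U_1 & \text{to } U_x & \text{to } U\otimes D_\infty & \text{to } V\otimes D_\infty\\ \hline
\text{from } U_1 & Ax_l & A & 1 & B\\
\text{from } U_x & 0 & Ax_l & x_r & Bx_l
\end{array}\]
The only component leaving $V\otimes D_\infty$ is $s$, and the only one leaving $V\otimes D_0$ is $C\xi$. Canceling the identity component adds $Ax_r$ and $Bx_r$ to the surviving components that leave $U_x$. They become $A\eta$ and $B\eta$, which gives the stated system. If $X$ is filtered, then so is the new system, with filtration $V\supseteq V\supseteq V^1\supseteq\cdots$.

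(2) Now the terms are $U\otimes D_\infty$, $U\otimes D_0$, $V\otimes D_0$, and $V\otimes(D_0\sqcup\bigcirc)$. The last one splits as $V_1\oplus V_x$. The components entering these two terms are as follows.
\[\begin{array}{c|cccc}
 & \text{from } V_x & \text{from } V_1 & \text{from } V\otimes D_0 & \text{from } U\otimes D_0\\ \hline
\text{to } V_x & Cx_t & C & 1 & B\\
\text{to } V_1 & 0 & Cx_t & x_b & Bx_t
\end{array}\]
After canceling the identity component, we are left with $A\eta$ on $U\otimes D_\infty$, the saddle $s\colon U\otimes D_\infty\to U\otimes D_0$, the map $B\xi\colon U\otimes D_0\to V_1$, and $C\xi$ on $V_1$. Conjugate this differential by the involution $1+As'$, where $As'$ maps $U\otimes D_0$ to $U\otimes D_\infty$. By the relations \eqref{eq:relations}, the only effect is to replace $A\eta$ on $U\otimes D_\infty$ with $A\xi$ on $U\otimes D_0$.
\end{proof}

Starting from $[0]$ and applying Lemma \ref{lem:twist} repeatedly, we see that every tangle $[\beta/\alpha]$ with $0\leq\beta/\alpha<\infty$ is represented by a filtered system with $\dim U=\beta$ and $\dim V=\alpha$. We use only these systems for rational tangles.

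The \textit{tensor product} of filtered systems $X_1$ and $X_2$ is the filtered system on $V_1\otimes V_2$ with filtration $\sum_{i+j=k}V_1^i\otimes V_2^j$ and endomorphism $C_1\otimes1+1\otimes C_2$. The ratio $\dim U/\dim V$ is additive under tensor products.

\begin{lemma}
\label{lem:sum}
If filtered systems $X_1$ and $X_2$ represent $T_1$ and $T_2$, then $X_1\otimes X_2$ represents $T_1+T_2$.
\end{lemma}
\begin{proof}
First replace $C_1$ and $C_2$ with zero. A homogeneous basis adapted to the filtration splits the complex of $X_i$ into complexes
\[E_k=\big(D_\infty\xrightarrow{\eta}\cdots\xrightarrow{\eta}D_\infty\xrightarrow{s}D_0\big)\]
with $k$ copies of $D_\infty$. By Lemma \ref{lem:twist}(1), the complex $E_k$ is equivalent to that of $[k]$, and so $E_i+E_j$ is equivalent to $E_{i+j}$. This identifies the horizontal sum of the two complexes with the complex of $X_1\otimes X_2$ when $C_1=C_2=0$.

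Say that a diagram is \textit{vertical} if it is the union of $D_\infty$ and some circles. The identification above is a sequence of deloopings and Gaussian eliminations among vertical diagrams, and their inverses. At each step, the chain maps are the identity on the term $V_1\otimes V_2\otimes D_0$. Every other component of the chain maps, and every component of the homotopies, has a vertical source or target.

Now restore $C_1$ and $C_2$. In the sum of $D_0$ and $D_\infty$, the two arcs of $D_0$ are joined, so $\xi$ acts as zero there. Hence the differential of the sum changes only by the map $(C_1\otimes1+1\otimes C_2)\xi$ on $V_1\otimes V_2\otimes D_0$. In a cobordism between $D_0$ and a vertical diagram, both arcs of $D_0$ lie on one component, so its composition with $\xi$ is zero. Therefore all of the chain maps and homotopies remain valid when this map is added to each differential in the sequence.
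\end{proof}

Given systems $X=(U,V,A,B,C)$ and $Z=(U',V',A',B',C')$, let $\Mor(X,Z)$ be the space of triples of linear maps $\phi\colon V\to V'$, $\psi\colon U\to U'$, and $\gamma\colon V\to U'$, not necessarily homogeneous, such that
\begin{equation}
\label{eq:mor}
B'\gamma=C'\phi+\phi C,\qquad B'\psi=\phi B,\qquad A'\psi=\psi A+\gamma B.
\end{equation}

\begin{proposition}
\label{prop:nu}
Let $r_1,\dots,r_n$ and $\rho$ be nonnegative rational numbers, represented by filtered systems $X_1,\dots,X_n$ and $Z$. Then
\[\nu(r_1,\dots,r_n,-\rho)=\dim\Mor(X_1\otimes\dots\otimes X_n,Z).\]
\end{proposition}
\begin{proof}
Put $X=X_1\otimes\dots\otimes X_n$. By Lemma \ref{lem:sum} and Section \ref{sub:complexes}, the dimension of $\Kh(M(r_1,\dots,r_n,-\rho))$ is that of the homology of the reduced complex of morphisms from $X$ to $Z$. Write this complex as $K^0\oplus K^1$, where $K^0$ consists of the morphisms $\phi1_{D_0}+\psi1_{D_\infty}+\gamma s'$ and $K^1$ consists of the morphisms involving $\xi$, $\eta$, and $s$. By the relations \eqref{eq:relations}, the differential vanishes on $K^1$ and sends $(\phi,\psi,\gamma)$ to
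\[(C'\phi+\phi C+B'\gamma)\,\xi+(B'\psi+\phi B)\,s+(A'\psi+\psi A+\gamma B)\,\eta\in K^1.\]
The homology therefore has dimension $2\dim\Mor(X,Z)+\dim K^1-\dim K^0$. Finally,
\[\dim K^1-\dim K^0=\dim U\dim V'-\dim V\dim U'=d(r_1,\dots,r_n,-\rho).\qedhere\]
\end{proof}

Any list of rational numbers can be made nonnegative at the cost of appending a negative integer. Since the tensor product is symmetric, Proposition \ref{prop:nu} shows that $\nu$ does not depend on the order of its arguments.

We use two reformulations of Equations \eqref{eq:mor}. Suppose that $X$ is filtered. Put $\psi_0=\gamma$, and let $\psi_k\colon V^k\to U'$ for $k\geq1$ be the components of $\psi$. Then Equations \eqref{eq:mor} become
\begin{equation}
\label{eq:filtered}
B'\psi_k=\begin{cases}C'\phi+\phi C&\text{if }k=0,\\ \phi|_{V^1}&\text{if }k=1,\\ 0&\text{if }k\geq2,\end{cases}
\qquad A'\psi_k=\psi_{k-1}|_{V^k}\quad\text{for }k\geq1.
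\end{equation}
Suppose in addition that $Z$ is filtered with $(V')^2=0$, so that $A'=0$ and $B'$ is the inclusion of $U'=(V')^1$. Then $\phi$ determines all of the $\psi_k$. Writing $\partial\phi=C'\phi+\phi C$, we can identify $\Mor(X,Z)$ with the space of maps $\phi\colon V\to V'$ such that
\begin{equation}
\label{eq:short}
\partial\phi(V)\subseteq U',\qquad \partial\phi(V^1)=0,\qquad \phi(V^1)\subseteq U',\qquad \phi(V^2)=0.
\end{equation}

Placing a full twist below $[r]$ gives the tangle $[\wh r\,]$, where
\[\wh r=\frac{r}{1+2r}.\]
The map $r\mapsto\wh r$ sends $\beta/\alpha$ to $\beta/(\alpha+2\beta)$ and takes $[0,\infty]$ onto $[0,1/2]$. If $X$ represents $[r]$, then two applications of Lemma \ref{lem:twist}(2) show that $[\wh r\,]$ is represented by the filtered system $\wh X$ with
\[\wh V=U\oplus U\oplus V,\qquad \wh V^1=U\oplus0\oplus0,\qquad \wh V^2=0,\]
\[\wh C(u',u,v)=(0,\;u'+Au,\;Bu+Cv).\]
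For systems $X_1,\dots,X_n$, let $G=\wh V_1\otimes\dots\otimes\wh V_n$, with its filtration $G^k$ and its endomorphism $\wh C=\wh C_1+\dots+\wh C_n$. Here $\wh C_i$ acts on the $i$th factor.

\begin{lemma}
\label{lem:reduce}
For any systems $X_1,\dots,X_n$ and $Z$, the space $\Mor(\wh X_1\otimes\dots\otimes\wh X_n,\wh Z)$ is isomorphic to the space of pairs of maps $\Psi\colon G\to U'$ and $\Phi\colon G\to V'$ that vanish on $G^1$ and satisfy
\begin{align}
\Phi\wh C&=B'\Psi+C'\Phi &&\text{on }G,\label{eq:first}\\
\Psi\,(\wh C_1^2+\dots+\wh C_n^2)&=A'\Psi\wh C &&\text{on }G^1.\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
Apply Conditions \eqref{eq:short} to a map $(\chi,\Psi,\Phi)\colon G\to U'\oplus U'\oplus V'$. The third condition says that $\Psi$ and $\Phi$ vanish on $G^1$. The first says that Equation \eqref{eq:first} holds and that $\chi=\Psi\wh C+A'\Psi$. The fourth is then automatic, because $\wh C(G^2)\subseteq G^1$. The second says that $\chi\wh C=0$ on $G^1$, that is, $\Psi\wh C^2=A'\Psi\wh C$ on $G^1$. The maps $\wh C_i$ commute and $\F$ has characteristic two, so $\wh C^2=\wh C_1^2+\dots+\wh C_n^2$.
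\end{proof}

Each $\wh C_i^2$ changes only one tensor factor, so it maps $G^2$ into $G^1$. Thus Equations \eqref{eq:first} and \eqref{eq:second} hold automatically on $G^2$. We can now prove the main result of this section.

\begin{proposition}
\label{prop:twist}
If $r_1,\dots,r_n$ and $\rho$ are nonnegative rational numbers, then
\[\nu(\wh r_1,\dots,\wh r_n,-\wh\rho\,)=\nu(r_1,\dots,r_n,-\rho).\]
\end{proposition}
\begin{proof}
Represent the $[r_i]$ and $[\rho]$ by filtered systems $X_i$ and $Z$, and let $V$ and $C$ be the space and endomorphism of $X=X_1\otimes\dots\otimes X_n$. By Proposition \ref{prop:nu}, it suffices to match the pairs $(\Psi,\Phi)$ in Lemma \ref{lem:reduce} with the solutions of Equations \eqref{eq:filtered}.

For a vector $\bk=(k_1,\dots,k_n)$ of nonnegative integers, put $|\bk|=\sum k_i$ and $V^{\bk}=V_1^{k_1}\otimes\dots\otimes V_n^{k_n}\subseteq V$. Let $\be_i$ be the $i$th standard basis vector. Since $U_i\oplus V_i=\bigoplus_{k\geq0}V_i^k$, we have
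\[G=G^1\oplus\bigotimes_i(U_i\oplus V_i)=G^1\oplus\bigoplus_{\bk}V^{\bk}.\]
For $f\in V^{\bk}$, write $f[\bk]$ for the corresponding element of the summand indexed by $\bk$. Let $\Psi_{\bk}$ and $\Phi_{\bk}$ be the restrictions of $\Psi$ and $\Phi$ to this summand. When $k_i\geq1$, let $f[\bk]^i\in G^1$ be the result of moving the $i$th factor of $f[\bk]$ from the second copy of $U_i$ to the first. These elements span $G^1$ modulo $G^2$. Modulo $G^1$, we have
\[\wh C\big(f[\bk]^i\big)\equiv f[\bk],\qquad (\wh C_1^2+\dots+\wh C_n^2)\big(f[\bk]^i\big)\equiv f[\bk-\be_i],\]
\[\wh C\big(f[\bk]\big)\equiv\sum_{i:\,k_i\geq1}f[\bk-\be_i]+\sum_{j:\,k_j=0}(C_jf)[\bk].\]

Evaluated on the elements $f[\bk]^i$, Equation \eqref{eq:first} says that $\Phi_{\bk}=0$ for $\bk\neq0$. Put $\phi=\Phi_0$. Then Equation \eqref{eq:first} on the elements $f[\bk]$ and Equation \eqref{eq:second} on the elements $f[\bk]^i$ become
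\begin{equation}
\label{eq:multi}
B'\Psi_{\bk}=\begin{cases}C'\phi+\phi C&\text{if }|\bk|=0,\\ \phi|_{V^{\bk}}&\text{if }|\bk|=1,\\ 0&\text{if }|\bk|\geq2,\end{cases}
\qquad A'\Psi_{\bk}=\Psi_{\bk-\be_i}|_{V^{\bk}}\quad\text{if }k_i\geq1.
\end{equation}

The filtration of $V$ is $V^k=\sum_{|\bk|=k}V^{\bk}$. Hence setting $\Psi_{\bk}=\psi_{|\bk|}|_{V^{\bk}}$ gives an injective linear map from solutions of \eqref{eq:filtered} to solutions of \eqref{eq:multi}. To prove that it is surjective, take a solution of \eqref{eq:multi}. We claim that $\Psi_{\bk}$ and $\Psi_{\bl}$ agree on $V^{\bk}\cap V^{\bl}$ whenever $|\bk|=|\bl|$. This is trivial when $|\bk|=0$. In general, the first equation of \eqref{eq:multi} shows that $B'$ annihilates their difference. The second equation and induction on $|\bk|$ show that $A'$ also annihilates it. Since $Z$ is filtered, Equation \eqref{eq:injective} proves the claim.

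All of the subspaces $V^{\bk}$ are spanned by subsets of a single basis of $V$. The claim therefore implies that the maps $\Psi_{\bk}$ with $|\bk|=k$ are the restrictions of one linear map $\psi_k\colon V^k\to U'$. These maps and $\phi$ solve Equations \eqref{eq:filtered}.
\end{proof}

The tangle $[1/2]$ is obtained by twisting $[\infty]$, for which Equation \eqref{eq:injective} fails. We treat it separately.

\begin{proposition}
\label{prop:half}
If $r_i=\beta_i/\alpha_i$ lies in $[0,1/2]$ for every $i$, then
\[\nu(r_1,\dots,r_n,-1/2)=\prod_{i=1}^n\max\{\alpha_i-2\beta_i,1\}.\]
\end{proposition}
\begin{proof}
Let $Z$ be the system with $U'=\F$ and $V'=0$, so that $\wh Z$ represents $[1/2]$. Represent $[r_i]$ by $\wh X_i$, where $X_i=Z$ if $r_i=1/2$, and otherwise $X_i$ is filtered with $\dim V_i=\alpha_i-2\beta_i$. In Lemma \ref{lem:reduce} we have $\Phi=0$ and $A'=0$, and $\Psi$ is a linear functional on $G/G^1=\bigotimes(U_i\oplus V_i)$. Since $\wh C_i^2(u,0,0)=(0,A_iu,B_iu)$, Equation \eqref{eq:second} says exactly that $\Psi$ factors through the tensor product of the cokernels of the maps
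\[(A_i,B_i)\colon U_i\to U_i\oplus V_i.\]
If $X_i$ is filtered, then this map is injective by Equation \eqref{eq:injective}, and its cokernel has dimension $\alpha_i-2\beta_i$. If $X_i=Z$, then its cokernel has dimension one.
\end{proof}

\begin{remark}
Block matrices like those in Lemma \ref{lem:twist} describe vector bundles on a cuspidal cubic \cite{BD}, and the algebra of Section \ref{sub:complexes} is related to that curve by work of Lekili and Perutz \cite{LP}. From this viewpoint, Lemma \ref{lem:sum} corresponds to the tensor product of bundles. None of our proofs use this interpretation.
\end{remark}

\section{Proof of the main theorem}
\label{sec:proof}

In this section, we apply the preceding results to the links $L_{p/q}$. We begin by showing that $\omega$ interacts well with full twists. Extend $\omega$ symmetrically to all coprime pairs of nonnegative integers, with $\omega(1,0)=0$. For neighbors $r$ and $\rho$, let $\omega\{r,\rho\}$ be the value of $\omega$ on their denominators.

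\begin{lemma}
\label{lem:omega}
If $r$ and $\rho$ are neighbors in $[0,\infty]$, then $\omega\{\wh r,\wh\rho\,\}=\omega\{r,\rho\}+2$.
\end{lemma}
\begin{proof}
The difference $\omega(u,u+v)-\omega(u,v)$ is one if $u$ is odd and zero if $u$ is even. Thus, when one member of a pair of neighbors is replaced by the mediant, the change in $\omega$ depends only on the parity of the denominator of the other member. The map $r\mapsto\wh r$ preserves neighbors, mediants, and parities of denominators. Hence $\omega\{\wh r,\wh\rho\,\}-\omega\{r,\rho\}$ is the same for all pairs. For the pair $\{0/1,1/0\}$ it is $\omega(1,2)-\omega(1,0)=2$.
\end{proof}

\begin{proposition}
\label{prop:neighbors}
Let $r<\rho$ be rational neighbors, let $\omega=\omega\{r,\rho\}$, and let $x=\beta/\alpha$ be a positive rational number. Then
\[\nu(r,x,-\rho)=\begin{cases}\alpha-\omega\beta&\text{if }\alpha>\omega\beta,\\ 1&\text{if }\alpha=\omega\beta,\\ 0&\text{if }\alpha<\omega\beta.\end{cases}\]
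\end{proposition}
\begin{proof}
We use induction on the sum of the denominators of $r$ and $\rho$. Both sides are unchanged if we add the same integer to $r$ and $\rho$, or if we replace $(r,\rho)$ with $(1-\rho,1-r)$. No integer lies strictly between two neighbors, and $1/2$ lies strictly between neighbors only if they are $0$ and $1$. We may therefore assume that $r=0$ or that $0<r<\rho\leq1/2$.

Suppose that $r=0$. Then $\rho=1/m$ for a positive integer $m$, and $\omega=m$. The link $M(0,x,-\rho)$ is a two-bridge link with $d=m\beta-\alpha$, and the formula follows from the definition of $\nu$.

Suppose that $r>0$ and $\rho=1/2$. Then $r=m/(2m+1)$ for some $m\geq1$, and $\omega=2$. The formula follows from Proposition \ref{prop:half} if $x\leq1/2$ and from Lemma \ref{lem:vanish} if $x>1/2$.

Finally, suppose that $0<r<\rho<1/2$. Then $r=\wh r_0$ and $\rho=\wh\rho_0$ for positive rational neighbors $r_0<\rho_0$ with smaller denominators. Lemma \ref{lem:omega} gives $\omega\{r_0,\rho_0\}=\omega-2$, and in particular $\omega\geq3$. If $x\geq1/2$, then $\alpha<\omega\beta$, and $\nu(r,x,-\rho)=0$ by Lemma \ref{lem:vanish}. If $x<1/2$, then $x=\wh x_0$, where $x_0=\beta/(\alpha-2\beta)$. Proposition \ref{prop:twist} gives $\nu(r,x,-\rho)=\nu(r_0,x_0,-\rho_0)$. Since $(\alpha-2\beta)-(\omega-2)\beta=\alpha-\omega\beta$, the formula follows by induction.
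\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $r<\rho$ be as in Equation \eqref{eq:branch}, and put $x=q/(abq-p)$. If $p/q=ab$, then $L_{p/q}$ is non-split and alternating. If $p/q>ab$, then $x<0$, and Lemma \ref{lem:vanish} applies to the mirror image $M(-x,\rho,-r)$. In both cases $\dim\Kh(L_{p/q})=p$, as claimed.

Now suppose that $p/q<ab$. Then $x=\beta/\alpha>0$ with $\beta=q$ and $\alpha=abq-p$. Since $\rho-r=1/(ab)$, we have
\[d(r,x,-\rho)=abq-(abq-p)=p\qquad\text{and}\qquad\alpha-\omega(a,b)\beta=Nq-p.\]
Thus $\dim\Kh(L_{p/q})=p+2\nu(r,x,-\rho)$. By Proposition \ref{prop:neighbors}, this equals $p$ if $p/q>N$, equals $N+2$ if $p/q=N$, and equals $2Nq-p$ if $p/q<N$.
\end{proof}

It remains to rule out thin branch sets other than $L_{p/q}$. If the squares in the dissection of the $a\times b$ rectangle have sides $m_1,\dots,m_\ell$, then $ab=\sum m_j^2$, and so
\begin{equation}
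\label{eq:N}
N(a,b)=4\sum_{j=1}^{\ell}\left\lfloor m_j^2/4\right\rfloor.
\end{equation}
The first square has side $b\geq2$, and the last two have side one. Hence $4\leq N(a,b)\leq ab-2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p/q>N$. Theorem \ref{thm:rank} gives $\dim\Kh(L_{p/q})=p=\det L_{p/q}$. Hence $L_{p/q}$ is thin, by \eqref{eq:thin} if $p/q\neq ab$ and because it is alternating if $p/q=ab$. It is nontrivial because its determinant exceeds one.

Now suppose that $p/q\leq N$. Since $N>0$, Theorem \ref{thm:rank} gives $\dim\Kh(L_{p/q})>|p|$. Since $abq-p\geq2q\geq2$, the manifold $Y=T_{a,b}(p/q)$ is Seifert fibered over $S^2$ with exactly three exceptional fibers. Assume that $Y$ is the double branched cover of a thin link $L$. Then $Y$ is an L-space \cite{OS}, and Theorem \ref{thm:seifert} implies that $L$ is a Montesinos link.

Up to isomorphism, $Y$ has only one Seifert fibration with base $S^2$ \cite{Orlik}. Therefore, once its integer tangles are absorbed, $L$ has three rational tangles. Their fractions agree with those of $L_{p/q}$ up to order, the addition of integers with sum zero, and a common change of sign. None of these operations changes $\dim\Kh$. Thus
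\[\dim\Kh(L)=\dim\Kh(L_{p/q})>|p|=\det L,\]
which contradicts the thinness of $L$.
\end{proof}

\begin{example}
We have $N(3,2)=4$, so the slopes $3$ and $1$ on the trefoil give dimensions $5$ and $7$. Their branch sets are $8_{19}$ and $10_{124}$. Similarly, $N(5,2)=8$, and the slope $7$ on $T_{5,2}$ gives dimension $9$ for $9_{42}$. Since $N(5,3)=12$, the slope $25/2$ on $T_{5,3}$ is thin. Its branch set is Greene's knot $11n50$.
\end{example}

\section{Consequences and applications}
\label{sec:cor}

In this section, we compare Theorem \ref{thm:main} with the classification of quasi-alternating slopes, and we then return to general Montesinos links. Table \ref{tab:values} lists the two bounds for some small torus knots. By Equation \eqref{eq:N}, the bound for thin slopes is always a multiple of four.

\begin{table}[h]
\begin{tabular}{|c|l|c|c|}
\hline
$(a,b)$ & Sides of squares & Thin above & Quasi-alternating above\\
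\hline\hline
$(3,2)$ & $2,1,1$ & $4$ & $4$\\ \hline
$(4,3)$ & $3,1,1,1$ & $8$ & $9$\\ \hline
$(5,3)$ & $3,2,1,1$ & $12$ & $25/2$\\ \hline
$(7,3)$ & $3,3,1,1,1$ & $16$ & $18$\\ \hline
$(8,3)$ & $3,3,2,1,1$ & $20$ & $64/3$\\ \hline
$(5,4)$ & $4,1,1,1,1$ & $16$ & $16$\\ \hline
$(8,5)$ & $5,3,2,1,1$ & $36$ & $75/2$\\ \hline
\end{tabular}
\medskip
\caption{The thin and quasi-alternating slopes of some torus knots.}
\label{tab:values}
\end{table}

\begin{corollary}
Let $a>b\geq2$. Every thin slope of $T_{a,b}$ is quasi-alternating if and only if $b$ is even and $a\equiv1\pmod b$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and Inequality \eqref{eq:qa}, the two sets of slopes agree if and only if $\omega(a,b)=\max\{a/m,b/n\}$. We have $bm\equiv1\pmod a$ and $an\equiv1\pmod b$, so both fractions are in lowest terms. Moreover $m\neq1$, because $1<b<a$. Hence the maximum can be an integer only if $n=1$, that is, only if $a=kb+1$ for some $k\geq1$. In that case $a/m<2$, and the maximum is $b$. The dissection consists of $k$ squares of side $b$ and $b$ squares of side one, so $\omega(a,b)=b$ if and only if $b$ is even.
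\end{proof}

The next corollary shows that the two bounds can be arbitrarily far apart.

\begin{corollary}
For every $k\geq1$, the slopes of $T_{3k+1,3}$ that are thin but not quasi-alternating are exactly those with $8k<p/q\leq9k$.
\end{corollary}
\begin{proof}
Here $ab=9k+3$ and $\omega(a,b)=k+3$. As in the previous proof, the maximum in Inequality \eqref{eq:qa} is $3$.
\end{proof}

By \eqref{eq:thin}, the link $M(r_1,\dots,r_n)$ is thin if and only if $\nu(r_1,\dots,r_n)=0$ or $\nu(-r_1,\dots,-r_n)=0$. After collecting integer parts and reordering, any list of fractions takes the form in the following corollary. The last case of the corollary lowers every denominator, so applying it repeatedly decides whether a Montesinos link is thin.

\begin{corollary}
Let $1>r_1\geq\dots\geq r_n>0$, let $e$ be an integer, and put $\nu=\nu(r_1,\dots,r_n,-e)$. If $n\leq2$, then $\nu=0$ if and only if $r_1+\dots+r_n>e$. If $n\geq3$, then the following hold.
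\begin{enumerate}
\item If $e\leq0$, or if $e=1$ and $r_1+r_2>1$, then $\nu=0$.
\item If $e\geq2$, or if $e=1$ and $r_1\leq1/2$, then $\nu>0$.
\item In all other cases,
\[\nu=\nu\left(\frac{r_2}{1-2r_2},\dots,\frac{r_n}{1-2r_n},-\frac{1-r_1}{2r_1-1}\right).\]
\end{enumerate}
\end{corollary}
\begin{proof}
For $n\leq2$ the link is a two-bridge link, and the statement follows from the definition of $\nu$. In case (1), the link is quasi-alternating \cite{Issa} and $d>0$. In case (3), we have $e=1$ and $r_2\leq1-r_1<1/2$, and we apply Proposition \ref{prop:twist} to $\nu(r_2,\dots,r_n,-(1-r_1))$.

For case (2) we use Proposition \ref{prop:nu}, with $Z$ representing $[e]$. Suppose that $e\geq2$, so that $\ker B'\neq0$. Since every $r_i<1$, the tensor product of the systems of the $[r_i]$ has $V^1\neq V$. Choose a nonzero map $\psi_0\colon V\to\ker B'$ that vanishes on $V^1$, and let $\phi$ and the other $\psi_k$ be zero. This is a nonzero solution of Equations \eqref{eq:filtered}.

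Suppose instead that $e=1$ and $r_1\leq1/2$. Represent $[r_i]$ by $\wh X_i$ as in Proposition \ref{prop:half}. Each $U_i$ is nonzero and each $A_i$ is nilpotent, so there is a nonzero functional $\lambda_i$ on $U_i$ with $\lambda_iA_i=0$. Let $\Psi$ be the tensor product of the functionals $(u',u,v)\mapsto\lambda_i(u)$. Then $\Psi$ and $\Psi\wh C^2$ vanish on $G^1$. The functional $\phi=\Psi\wh C$ is nonzero, it vanishes on $G^2$, and $\phi\wh C$ vanishes on $G^1$. Since $U'=V'=\F$ and $C'=0$, it satisfies Conditions \eqref{eq:short}.
\end{proof}

\end{document}
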